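# Near-Optimal Row Sampling for $k$-means and $k$-median Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

We study row sampling for clustering. Given $m$ points in Euclidean space, the goal is to select and weight a few of them so that a good clustering of the selected points is a good clustering of all the points. We determine how many points this takes, up to logarithmic factors, for both $k$-means and $k$-median.

**1. Upper bound.** It suffices to sample $\tilde O(k/\epsilon^2)$ points. Every $(1+\epsilon)$-approximate solution for the sample is $(1+O(\epsilon))$-approximate for the data. Every $\gamma$-approximate solution for the sample becomes $\gamma(1+O(\epsilon))$-approximate for the data after $O(\gamma k)$ swaps, which do not look at the data again. The best previous bound that is nearly linear in $k$ was $\tilde O(k/\epsilon^3)$.

**2. Lower bound.** For every $k\ge2$ there are inputs on which every weighted subset needs $\Omega\big(k/(\epsilon^2\log^4(1/\epsilon))\big)$ points, even if only its exactly optimal solutions must be $(1+\epsilon)$-approximate for the data.

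Preserving the cost of *every* $k$-means solution is known to take $\tilde\Theta(\min\{k/\epsilon^4,\,k^{3/2}/\epsilon^2\})$ points. Our results show that the excess over $k/\epsilon^2$ is not needed for optimization.

## 1. Introduction

A matrix sampling algorithm replaces the input matrix by a few of its rows or columns and runs an existing solver on what remains. The thesis of Boutsidis [4] develops this approach for low-rank approximation, regression and $k$-means clustering. For $k$-means it selects columns (features), and it describes the selection of rows (points) as the complementary problem. We consider the basic quantitative question about rows.

> **How many weighted points must be kept so that solving the clustering problem on them solves it, within a factor $1+\epsilon$, on the whole input?**

The usual approach builds a *strong* coreset, which preserves the cost of every set of $k$ centers. The optimal size of a strong coreset is now known, so that approach cannot be improved by more than logarithmic factors. A solver, however, does not return an arbitrary set of centers.

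Our **contributions** are as follows. **1)** We prove that $\tilde O(k/\epsilon^2)$ sampled points preserve the cost of every locally optimal solution and every nearly optimal solution. **2)** We prove that no weighted subset, however it is chosen, can be smaller by more than logarithmic factors. **3)** We deduce that $k$-means reduces to a submatrix of the data with $\tilde O(k/\epsilon^2)$ rows and $O(k/\epsilon^2)$ columns.

### 1.1 Structure

Section 1.2 defines the problem and summarizes the results, and Section 1.3 explains the ideas. Section 2 collects the tools, and Section 3 compares our bounds with earlier ones. The upper bound is in Section 4 and the lower bound is in Section 5. Section 6 lists open problems. The Appendix proves two lemmas used in the lower bound.

### 1.2 Coreset Construction in Clustering

**Problem Setup.** Fix $1\le z\le2$. The case $z=1$ is $k$-median and the case $z=2$ is $k$-means. The input is a multiset $P$ of $m$ points in $\mathbb R^n$, the rows of the data matrix. A *solution* is a $k$-tuple $S$ of points of $\mathbb R^n$, called centers. For a point set $Q$ with positive weights $w_p$, let
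$$F(Q,S)=\sum_{p\in Q}w_p\,\mathrm{dist}(p,S)^z .$$
The points of $P$ have weight one, and $F_{opt}=\min_SF(P,S)$. A solution is *$\gamma$-approximate for $Q$* if its cost on $Q$ is at most $\gamma$ times the minimum.

A weighted subset $\mathcal C$ of $P$ is a *strong $\epsilon$-coreset* if $|F(\mathcal C,S)-F(P,S)|\le\epsilon F(P,S)$ for all $S$. It is a *weak $\epsilon$-coreset* if every optimal solution for $\mathcal C$ is $(1+\epsilon)$-approximate for $P$. The second notion is the one that [4] uses for regression.

**Prior Work.** The optimal size of a strong coreset is
$$\tilde\Theta\big(\min\{k\epsilon^{-z-2},\ k^{(2z+2)/(z+2)}\epsilon^{-2}\}\big);$$
see [7, 8, 9, 14, 15]. Prabhu, Schwiegelshohn and Shyam [19] recently showed that $\tilde O(k/\epsilon^3)$ points preserve the guarantee of any $k$-means algorithm, provided its output is post-processed. The lower bounds in [7, 14, 15] use solutions that need not be near-optimal, so they do not apply to weak coresets.

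**Results.** Theorem 3 shows that a sample $\mathcal C$ of
$$r=O\big(k\,\epsilon^{-2}\log(k/\epsilon)\log^2(1/\epsilon)\big)$$
points satisfies, with probability $0.9$ and for all $S$ simultaneously,
$$|F(\mathcal C,S)-F(P,S)|\le\epsilon\,F(P,S)+\epsilon^{1/3}\big(F(P,S)-F_{opt}\big).$$
The last term cannot be omitted in general, because of the lower bounds for strong coresets. The theorem shows that it can be omitted when $S$ is a local optimum for either $\mathcal C$ or $P$. Corollary 4 gives the consequences for approximation algorithms. Theorem 8 shows that weak coresets need $\Omega(k\epsilon^{-2}\log^{-4}(1/\epsilon))$ points. Hence, for all $k\ge2$ and $1\le z\le2$,
$$\textbf{the optimal size of a weak }\epsilon\textbf{-coreset is }\ \tilde\Theta(k/\epsilon^2).$$

### 1.3 Algorithms and General Methodology

The algorithm is a standard form of sensitivity sampling, guided by a constant-factor approximation that we call the reference solution. What is new is the analysis.

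The sample size is governed by the number of bits needed to describe a solution. Suppose that a center $c$ is at distance $D$ from the reference solution and competes for the points of a reference cluster of radius $\rho$. Predicting its effect on those points takes about $(D/\rho)^2$ bits. For an arbitrary solution this ratio can be large for all $k$ centers at once.

We observe that a large ratio is evidence that $c$ is in the wrong place. If $D/\rho$ is large compared with the cost that $c$ is responsible for, then moving $c$ into the small cluster improves the solution. At a local optimum, therefore, the average of $(D/\rho)^z$ over the centers is bounded by a constant times the approximation ratio of the solution.

**Proof Techniques.** Lemma 6 bounds the sampling error of any solution in terms of this average. Lemma 7 shows that the average is small once a few clusters are set aside, and that the cost of those clusters is at most a constant times $F(P,S)-F_{opt}$. The upper bound follows by combining the two lemmas.

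The difficulty in the lower bound is that a weak coreset may use its weights to favor the optimal solution. We build clouds of points in which the optimal center is equally far from every point, so reweighting a cloud hardly helps that center. Each cloud also has a sphere of slightly worse centers. A Fourier argument shows that every small weighted subset makes one of them look better than the optimal one.

### Bibliographic Note

Sensitivity sampling is due to [17, 11], and our distribution is a variant of those in [2, 3]. Chaining for clustering coresets, and subtracting the cost of the reference center to reduce variance, come from [7, 8, 15]. Our relation "a center sees a cluster" is close to the notion of interaction in [3]. Describing a center relative to its nearest sample point comes from terminal embeddings [18]. Lemma 1 is the perceptron covering argument [21]. Swaps are the moves of classical local search [1, 16]. High-frequency test functions are a classical source of lower bounds; compare [5]. The aim of preserving approximation ratios instead of all costs is that of [19].

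To our knowledge, the link between swap optimality and description length is new, as is the lower bound construction.

## 2. Preliminaries

**Basic Notation.** We write $\|\cdot\|$ for the Euclidean norm and $[k]=\{1,\dots,k\}$. The total weight of $Q$ is $w(Q)$. The symbols $\tilde O$ and $\tilde\Theta$ hide powers of $\log(k/\epsilon)$. Hidden constants never depend on $m,n,k,\epsilon$ or $z$. For $x,y\ge0$ we use
$$(x+y)^z\le2(x^z+y^z),\qquad |x^z-y^z|\le2\max\{x,y\}^{z-1}|x-y| .$$

**Symmetrization and Chaining.** The following two facts are standard; see [20, Chapters 4 and 5]. Let $q_1,\dots,q_r$ be i.i.d., let $\sigma_1,\dots,\sigma_r$ be independent random signs, and let $\mathcal G$ be a class of functions. Then
$$\mathbf E\sup_{g\in\mathcal G}\Big|\frac1r\sum_ig(q_i)-\mathbf Eg\Big|\le2\,\mathbf E\sup_{g\in\mathcal G}\Big|\frac1r\sum_i\sigma_ig(q_i)\Big|.\tag{1}$$
Now fix the $q_i$ and put $\|g\|_r^2=\frac1r\sum_ig(q_i)^2$. Suppose that $\|g\|_r\le s_1$ on $\mathcal G$ and that $\mathcal G$ can be covered by $\mathcal N(s)$ balls of radius $s$. Dudley's bound states that, for $0<s_0\le s_1$,
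$$\mathbf E_\sigma\sup_{g\in\mathcal G}\Big|\frac1r\sum_i\sigma_ig(q_i)\Big|=O\Big(s_0+\frac1{\sqrt r}\int_{s_0}^{s_1}\sqrt{\log(2\mathcal N(s))}\,ds\Big).\tag{2}$$

**Describing a Center.**

**Lemma 1.** *Let $v_1,\dots,v_M$ be unit vectors and $0<\eta\le1$. The unit sphere can be split into at most $(2M+1)^{4/\eta^2}$ parts so that any $u,u'$ in the same part satisfy $|\langle u-u',v_i\rangle|\le\eta$ for all $i$.*

*Proof.* Given $u$, start from $y=0$. While some $v\in\{\pm v_i\}$ has $\langle u-y,v\rangle>\eta/2$, add $\frac\eta2v$ to $y$. Each step lowers $\|u-y\|^2$ by at least $\eta^2/4$, so there are at most $4/\eta^2$ steps. Group the vectors $u$ by the final $y$. ∎

**Lemma 2.** *Let $c=o+\ell u$ and $c'=o+\ell'u'$, where $u,u'$ are unit vectors and $\ell,\ell'\ge0$. If $\|y-c\|\ge\ell$ and $|\langle u-u',y-o\rangle|\le\eta\|y-o\|$, then*
$$\|y-c'\|\le\|y-c\|+2\eta\ell+|\ell-\ell'| .$$

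*Proof.* We have $\|y-o\|\le2\|y-c\|$. So $c''=o+\ell u'$ satisfies
$$\|y-c''\|^2-\|y-c\|^2=2\ell\langle u-u',y-o\rangle\le4\eta\ell\|y-c\| .$$
Hence $\|y-c''\|\le\|y-c\|+2\eta\ell$. Finally, $\|c'-c''\|=|\ell-\ell'|$. ∎

## 3. Background and Related Work

Strong coresets for clustering were introduced in [13]. Feldman, Monemizadeh and Sohler [12] gave coresets of size $\mathrm{poly}(k/\epsilon)$, under a related weak definition, and used them to solve $k$-means. Table 1 lists the best bounds that do not depend on $m$ or $n$.

| Guarantee | $k$-means | $k$-median | Reference |
|---|---|---|---|
| All costs preserved (tight) | $\min\{k/\epsilon^4,\ k^{3/2}/\epsilon^2\}$ | $\min\{k/\epsilon^3,\ k^{4/3}/\epsilon^2\}$ | [7, 8, 9, 14, 15] |
| Approximation ratios preserved, with post-processing | $k/\epsilon^3$ | – | [19] |
| Approximation ratios preserved, with post-processing | $k/\epsilon^2$ | $k/\epsilon^2$ | Corollary 4 |
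| Weak coreset, no post-processing | $k/\epsilon^2$ | $k/\epsilon^2$ | Corollary 4 |
| Lower bound for weak coresets | $k/\epsilon^2$ | $k/\epsilon^2$ | Theorem 8 |

*Table 1. Coreset sizes in Euclidean space, up to logarithmic factors.*

Samples of size $\tilde O(k/\epsilon^2)$ were known to suffice in more restricted senses. They give strong $k$-means coresets on well-clusterable inputs [3], additive error $\epsilon$ for distributions on the unit ball [10], and a loss of a factor $4+\epsilon$ for $k$-means in any metric [19]. Our bound has relative error $\epsilon$ and holds for every Euclidean input.

The proof of the $k/\epsilon^3$ bound in [19] rounds each center to the mean of $O(1/\epsilon)$ points and takes a union bound over the rounded solutions. This costs $\tilde O(1/\epsilon)$ bits per center and relies on properties of means. We do not round the solution.

## 4. Coreset Construction with Randomized Sampling

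Let $A=(a_1,\dots,a_k)$ be a reference solution with $\Phi=F(P,A)\le\beta F_{opt}$, where $\beta$ is a constant. Let $P_1,\dots,P_k$ be its clusters. Let $m_j=|P_j|$, and let $\Phi_j$ be the cost of $P_j$.

We assume $F_{opt}>0$, since otherwise $P$ has at most $k$ distinct points. We also assume that no $P_j$ is empty, since an unused center can be moved to a data point that is not yet a center. For $p\in P_j$, define $\delta_p,\rho_j,R_p$ by
$$\delta_p=\|p-a_j\|,\qquad\rho_j^z=\frac{\Phi_j+\Phi/k}{m_j},\qquad R_p^z=\delta_p^z+\rho_j^z .$$
Then
$$m_j\rho_j^z\ge\Phi/k,\qquad\sum_jm_j\rho_j^z=2\Phi,\qquad\sum_{p\in P}R_p^z=3\Phi.\tag{3}$$

> **Algorithm 1. Row sampling for clustering.**
>
> **Input:** $P$, the reference solution $A$, and an integer $r$.
> **Output:** a weighted multiset $\mathcal C$ of $r$ points of $P$.
>
> 1. Compute $\mu_p=R_p^z/(3\Phi)$ for all $p\in P$.
> 2. Draw $q_1,\dots,q_r$ independently from $\mu$.
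> 3. Return $\mathcal C=\{q_1,\dots,q_r\}$ with weights $w_q=1/(r\mu_q)$.

Given $A$, the probabilities take $O(mnk)$ time to compute.

A *swap* replaces one center of $S$ by a point of $A$. We call $S$ *stable for $Q$* if no swap lowers $F(Q,S)$ by $\Phi/k$ or more.

> **Algorithm 2. Post-processing by swaps.**
>
> **Input:** $\mathcal C$, $A$, $\Phi$, and a solution $S$.
> **Output:** a solution that is stable for $\mathcal C$.
>
> 1. While some swap lowers $F(\mathcal C,S)$ by at least $\Phi/k$, perform it.
> 2. Return $S$.

**Theorem 3.** *Let $1\le z\le2$ and $0<\epsilon\le1/64$. Run Algorithm 1 with $r\ge\kappa_\beta\,k\epsilon^{-2}\log(k/\epsilon)\log^2(1/\epsilon)$, where $\kappa_\beta$ is a sufficiently large constant depending only on $\beta$. With probability at least $0.9$, both of the following hold.*

1. *For every solution $S$,*
$$|F(\mathcal C,S)-F(P,S)|\le\epsilon F(P,S)+\epsilon^{1/3}\big(F(P,S)-F_{opt}\big).$$
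2. *For every solution $S$ that is stable for $\mathcal C$ or for $P$,*
$$|F(\mathcal C,S)-F(P,S)|\le\epsilon F(P,S).$$

**Corollary 4.** *On the event of Theorem 3, let $S$ be any $\gamma$-approximate solution for $\mathcal C$. Then*
$$F(P,S)\le\big(\gamma+3\epsilon+2\epsilon^{1/3}(\gamma-1)\big)F_{opt}.$$
*In particular, $\mathcal C$ is a weak $3\epsilon$-coreset. Moreover, Algorithm 2 stops after at most $2\gamma k$ swaps, and its output $S'$ satisfies $F(P,S')\le\gamma(1+3\epsilon)F_{opt}$.*

**Corollary 5.** *Let $z=2$. In polynomial time one can select $\tilde O(k/\epsilon^2)$ weighted rows and $O(k/\epsilon^2)$ rescaled columns of the data matrix so that the following holds with probability $0.9$. For any optimal $k$-means partition of the selected submatrix, the weighted centroids in $\mathbb R^n$ of its parts form a $(1+O(\epsilon))$-approximate solution for $P$.*

### Proofs

Fix a solution $S$, and let
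$$d_j=\mathrm{dist}(a_j,S),\qquad X_j=m_jd_j^z,\qquad X=\sum_jX_j,\qquad D_c=\mathrm{dist}(c,A)\quad(c\in S).$$
Since $d_j\le\delta_p+\mathrm{dist}(p,S)$ for $p\in P_j$,
$$X\le2\Phi+2F(P,S).\tag{4}$$

We say that a center $c$ *sees* cluster $j$ if $\|c-a_j\|\le3d_j$. In that case $D_c\le3d_j$. For $J\subseteq[k]$, let $t_c$ be the largest of $1$ and the ratios $D_c/\rho_j$ over all $j\in J$ that $c$ sees. Define
$$T(S,J)=\frac1k\sum_{c\in S}t_c^z,\qquad V(S,J)=\frac1\Phi\sum_{j\in J}\big(X_j+m_j\rho_j^z\big).$$
Here $T$ measures description length and $V$ measures variance.

Let $\mathcal C_j$ be the part of $\mathcal C$ drawn from $P_j$. For $p\in P_j$, put $f_S(p)=\mathrm{dist}(p,S)^z-d_j^z$. Then
$$|f_S(p)|\le2\delta_p(d_j+\delta_p)^{z-1}.\tag{5}$$
With $E_j=\sum_{q\in\mathcal C_j}w_qf_S(q)-\sum_{p\in P_j}f_S(p)$, the sampling error is
$$F(\mathcal C,S)-F(P,S)=\sum_jE_j+\sum_j\big(w(\mathcal C_j)-m_j\big)d_j^z.\tag{6}$$

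**Lemma 6.** *Let $\epsilon$ be below a small absolute constant, and let $r\ge\kappa k\epsilon^{-2}\log(k/\epsilon)\log^2(1/\epsilon)$ for a large absolute constant $\kappa$. With probability at least $0.9$:*

1. *For all $j$, $\ |w(\mathcal C_j)-m_j|\le\epsilon m_j$ and $\sum_{q\in\mathcal C_j}w_q\delta_q^z\le4m_j\rho_j^z$.*
2. *For all $S$ and $J$, $\ \big|\sum_{j\in J}E_j\big|\le\epsilon\,\Phi\sqrt{V(S,J)\,T(S,J)}+12\epsilon X$.*

*Proof.* **Statement 1.** Let $r_j$ be the number of samples in $P_j$. By (3), $\mu(P_j)\ge1/(3k)$. Also, $w(\mathcal C_j)$ has mean $m_j$ and is a sum of $r$ independent terms in $[0,3km_j/r]$. By Chernoff's bound and a union bound, with probability at least $1-1/(20k)$ all $j$ satisfy
$$|w(\mathcal C_j)-m_j|\le\epsilon m_j\quad\text{and}\quad r_j\le2r\mu(P_j).$$
On this event,
$$\sum_{q\in\mathcal C_j}w_q\delta_q^z\le\frac{3\Phi r_j}r\le2(\Phi_j+m_j\rho_j^z)\le4m_j\rho_j^z .$$

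For later use, let $\lambda$ be the largest of $1$, the ratios $r_j/(r\mu(P_j))$, and the ratios $w(\mathcal C_j)/m_j$. We always have $\lambda\le3k$, and $\lambda\le2$ on the event above. Hence $\mathbf E\sqrt\lambda\le2$.

**Statement 2: the function class.** We may assume $J\ne\emptyset$, so $V(S,J)\ge1/k$. Call $p\in P_j$ *active* if $j\in J$ and $d_j\le R_p/\epsilon$. If $j\in J$ and $p\in P_j$ is not active, then $\delta_p<\epsilon d_j$, and (5) gives $|f_S(p)|\le4\epsilon d_j^z$. Under Statement 1, the inactive points of $P$ and $\mathcal C$ therefore contribute at most $12\epsilon X$.

For an active point $p\in P_j$, let $L_p=\max\{1,d_j/R_p\}\le1/\epsilon$. Let $\hat V$ be the least number $2^i$, $i\in\mathbb Z$, that is at least $\min\{V(S,J),\epsilon^{-2}\}$. Let $\hat T$ be the least such number that is at least $T(S,J)$.

We have $1/(rR_q^z)=w_q/(3\Phi)$ and $\mu(P_j)\le m_j\rho_j^z/\Phi$. Summing over the active sample points gives
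$$\frac1r\sum_{q\text{ active}}L_q^z\le\sum_{j\in J}\Big(\frac{r_j}r+\frac{w(\mathcal C_j)d_j^z}{3\Phi}\Big)\le\lambda V(S,J).$$
The left side is also at most $\epsilon^{-2}$. Hence
$$\frac1r\sum_{q\text{ active}}L_q^z\le\lambda\hat V.\tag{7}$$

Define
$$g_{S,J}(p)=\frac{f_S(p)}{R_p^z\sqrt{\hat V\hat T}}\ \text{ if $p$ is active},\qquad g_{S,J}(p)=0\ \text{ otherwise}.$$
The class $\mathcal G$ of these functions does not depend on the sample. The active points contribute exactly
$$3\Phi\sqrt{\hat V\hat T}\,\Big(\frac1r\sum_ig_{S,J}(q_i)-\mathbf Eg_{S,J}\Big)$$
to $\sum_{j\in J}E_j$, and $\hat V\hat T\le4V(S,J)T(S,J)$. It therefore suffices to show that the supremum on the left of (1) is at most $\epsilon/6$ with probability $0.95$.

By (5) and $z-1\le z/2$, active points satisfy $|f_S(p)|\le4R_p^zL_p^{z/2}$. So (7) gives
$$\|g_{S,J}\|_r\le4\sqrt{\lambda/\hat T}.\tag{8}$$

**Statement 2: counting descriptions.** Fix the sample and a number $u\in[\epsilon^2,1]$. We will split $\mathcal G$ into $\exp\big(O(k\log(r/\epsilon)/u^2)\big)$ parts of diameter $O(u\sqrt\lambda)$.

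By (8), the functions with $\hat T>u^{-2}$ form one such part. For any other pair $(S,J)$, put $\alpha=u\sqrt{\hat T}\in[\epsilon^2,1]$ and $\tau_c=\lceil t_c^z\rceil$. Let $U$ consist of $A$ and the sample points, so $|U|\le2r$. Write each center as $c=o_c+\ell_ce_c$, where $o_c$ is a nearest point of $U$ to $c$, $\ell_c\ge0$, and $e_c$ is a unit vector. Note that $\ell_c\le D_c$.

We record the following data.

- **The numbers $\hat V,\hat T$ and the set of active sample points.** In each cluster, the active points are those whose $R_q$ is at least some threshold. So there are $O(\log^2(k/\epsilon))\cdot(r+1)^k$ possibilities.
- **The integers $\tau_c$.** They are positive and sum to at most $2k\hat T\le2k/u^2$. So there are at most $2^{2k/u^2}$ possibilities.
- **The points $o_c$.** There are at most $(2r)^k$ possibilities.
- **For each $c$, an interval containing $\ell_c$.** We cut $[0,\infty)$ into half-open intervals at the numbers $i\alpha R_q$, for all sample points $q$ and integers $0\le i\le4/(\alpha\epsilon)$. There are at most $(5r/\epsilon^3)^k$ possibilities.
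- **For each $c$, the part containing $e_c$ in Lemma 1.** We apply the lemma with $\eta=\alpha/\sqrt{\tau_c}$ to the directions from $o_c$ to the other points of $U$. Since $\sum_c4\tau_c/\alpha^2\le8k/u^2$, there are at most $(4r+1)^{8k/u^2}$ possibilities.

The number of records is as claimed.

**Statement 2: equal descriptions give close functions.** Let $(S,J)$ and $(S',J')$ have the same record. Let $q\in P_j$ be an active sample point, let $y\in\{q,a_j\}$, and let $c$ be a center of $S$ nearest to $y$. Then
$$D_c\le\|c-a_j\|\le d_j+2\delta_q\le3L_qR_q .$$
If $\delta_q>d_j$, this also gives $D_c\le3R_q$. Otherwise $c$ sees $j\in J$, so $D_c\le t_c\rho_j\le t_cR_q$. In both cases,
$$\ell_c\le3R_q\min\{t_c,L_q\}\le3R_q\sqrt{\tau_c}\,L_q^{1-z/2}.$$

In particular $\ell_c\le3R_q/\epsilon$, so the corresponding center $c'$ of $S'$ has $|\ell_c-\ell_{c'}|\le\alpha R_q$. Since $y\in U$, Lemma 2 applies and gives
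$$\mathrm{dist}(y,S')\le\mathrm{dist}(y,S)+7\alpha R_qL_q^{1-z/2}.$$
The right side is at most $9L_qR_q$. Therefore
$$\mathrm{dist}(y,S')^z-\mathrm{dist}(y,S)^z\le126\,\alpha R_q^zL_q^{z/2}.$$

The same holds with $S$ and $S'$ exchanged, with $L_q'$ defined from $S'$. Using both choices of $y$, we get
$$|f_S(q)-f_{S'}(q)|\le126\,\alpha R_q^z\big(L_q^{z/2}+L_q'^{\,z/2}\big).$$
By (7),
$$\|g_{S,J}-g_{S',J'}\|_r\le252\,\alpha\sqrt{\lambda/\hat T}=252\,u\sqrt\lambda .$$

**Statement 2: conclusion.** Apply (2) with $s_0=252\epsilon^2\sqrt\lambda$ and $s_1=4\sqrt\lambda$, and then apply (1). Since $\mathbf E\sqrt\lambda\le2$, the expected supremum is
$$O\Big(\epsilon^2+\sqrt{\frac{k\log(r/\epsilon)}r}\,\log\frac1\epsilon\Big).$$
This is at most $\epsilon/120$ by our assumptions on $\epsilon$ and $r$. Markov's inequality and a union bound with Statement 1 finish the proof. ∎

The next lemma is deterministic. It says that $T$ can be large only because of clusters where swaps make substantial progress.

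**Lemma 7.** *Let $Q=Q_1\cup\dots\cup Q_k$, where $Q_j$ is a weighted multiset of points of $P_j$ with*
$$m_j/2\le w(Q_j)\le2m_j,\qquad\sum_{p\in Q_j}w_p\delta_p^z\le4m_j\rho_j^z .$$
*For every $S$ there are a set $N\subseteq[k]$ and distinct centers $c(j)\in S$, $j\in N$, such that:*

1. *$T(S,[k]\setminus N)=O(1+X/\Phi)$.*
2. *$d_j\ge80\rho_j$ for all $j\in N$.*
3. *For every $N'\subseteq N$, replacing $c(j)$ by $a_j$ for all $j\in N'$ lowers $F(Q,S)$ by at least $\frac18\sum_{j\in N'}X_j$.*

*Proof.* For every point $y$, fix a nearest center $s(y)\in S$. For $p\in Q_i$, let $h_p=w_p(\delta_p+d_i)^z$. Give a load $h_p$ to $s(p)$ and another load $h_p$ to $s(a_i)$. Let $H_c$ be the total load of $c$. By (3),
$$\sum_cH_c=2\sum_ph_p\le32\Phi+8X .$$

Call a pair $(c,j)$ *eligible* if $c$ sees $j$ and
$$(D_c/\rho_j)^z\ge240^z\,(1+kH_c/\Phi).$$
By (3), an eligible pair satisfies
$$3d_j\ge D_c\ge240\rho_j,\qquad m_jD_c^z\ge240^zH_c.\tag{9}$$

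Examine the clusters in decreasing order of $d_j/\rho_j$. Match $j$ to an unmatched center $c(j)$ that is eligible with it, if there is one. Let $N$ be the set of matched clusters. Statement 2 follows from (9).

**Statement 1.** Suppose that $c$ sees some $j\notin N$. If $(c,j)$ is not eligible, then $(D_c/\rho_j)^z\le240^2(1+kH_c/\Phi)$. If it is eligible, then $c$ had already been matched to some $j'$ examined before $j$. In that case
$$(D_c/\rho_j)^z\le(3d_j/\rho_j)^z\le9(d_{j'}/\rho_{j'})^z\le9kX_{j'}/\Phi .$$
Distinct centers are matched to distinct clusters, so
$$\sum_ct_c^z\le240^2\sum_c(1+kH_c/\Phi)+9kX/\Phi=O\big(k(1+X/\Phi)\big).$$

**Statement 3: the gain.** Let $j\in N'$. Before the replacement, $Q_j$ costs at least
$$\sum_{p\in Q_j}w_p\big(d_j^z/2-\delta_p^z\big)\ge X_j/4-4m_j\rho_j^z .$$
Afterwards it costs at most $4m_j\rho_j^z$. Statement 2 gives $m_j\rho_j^z\le X_j/80$, so the gain is at least $\frac3{20}X_j$.

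**Statement 3: the loss.** Let $p\in Q_i$ with $i\notin N'$. Its cost can rise only if $s(p)$ is replaced, so assume that it is.

- If $s(a_i)$ is not replaced, the new cost of $p$ is at most $h_p$. We charge this to $s(p)$.
- If $c=s(a_i)$ is replaced by $a_j$, then $d_i\ge D_c$ and $3d_j\ge D_c$. Hence
$$\|p-a_j\|\le\delta_p+d_i+3d_j\le(\delta_p+d_i)\,\frac{6d_j}{D_c}.$$
The new cost of $p$ is at most $h_p(6d_j/D_c)^z$. We charge this to $c$.

A replaced center $c=c(j)$ has $6d_j/D_c\ge1$, so its total charge is at most $H_c(6d_j/D_c)^z$. By (9), this is at most $X_j/40$. Finally, $\frac3{20}-\frac1{40}=\frac18$. ∎

#### Proof of Theorem 3

We prove both statements up to constant factors depending on $\beta$, for $\epsilon$ below a small constant. Rescaling $\epsilon$ then gives the theorem.

Assume the event of Lemma 6. Both $P$ and $\mathcal C$ then satisfy the hypothesis of Lemma 7. Fix $S$, and write $F=F(P,S)$ and $\Delta=F-F_{opt}$. By (4), $\Phi+X=O(F)$. The second sum in (6) is at most $\epsilon X=O(\epsilon F)$ in absolute value.

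Let $N$ be given by Lemma 7, for either $Q=P$ or $Q=\mathcal C$, and let $J_0=[k]\setminus N$. Both $T(S,J_0)$ and $V(S,J_0)$ are $O(1+X/\Phi)$. So Lemma 6 gives
$$\Big|\sum_{j\in J_0}E_j\Big|=O\big(\epsilon(\Phi+X)\big)=O(\epsilon F).\tag{10}$$

**Statement 2.** Choose $Q$ so that $S$ is stable for $Q$. Any $j\in N$ would give a swap that gains at least $X_j/8\ge10m_j\rho_j^z>\Phi/k$. Hence $N=\emptyset$, and (6) and (10) give the claim.

**Statement 1.** Take $Q=P$. Performing all the swaps cannot bring the cost below $F_{opt}$, so
$$\sum_{j\in N}X_j\le8\Delta .$$
Let $\Lambda=\epsilon^{-1/3}$. Split $N$ into $J_1=\{j\in N:d_j\le\Lambda\rho_j\}$ and $J_2=N\setminus J_1$.

A center that sees $j\in J_1$ has $D_c/\rho_j\le3\Lambda$. Thus $T(S,J_1)\le9\Lambda^2$. Also $V(S,J_1)\le16\Delta/\Phi$. By Lemma 6,
$$\Big|\sum_{j\in J_1}E_j\Big|\le12\epsilon\Lambda\sqrt{\Phi\Delta}+12\epsilon X\le6\epsilon\Lambda^2\Delta+O(\epsilon F).$$

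For $j\in J_2$ we bound $E_j$ directly. Let $Q_j$ be either $P_j$ or $\mathcal C_j$. Hölder's inequality gives $\sum_{p\in Q_j}w_p\delta_p\le4m_j\rho_j$. By (5),
$$\sum_{p\in Q_j}w_p|f_S(p)|\le2\sum_{p\in Q_j}w_p\big(\delta_pd_j^{z-1}+\delta_p^z\big)\le16X_j\frac{\rho_j}{d_j}.$$
Hence $\sum_{j\in J_2}|E_j|\le256\Delta/\Lambda$.

Adding these bounds to (10), the total error is at most $O(\epsilon F)+262\,\epsilon^{1/3}\Delta$. ∎

#### Proof of Corollary 4

Statement 1 of Theorem 3, applied to an optimal solution for $P$, shows that $F(\mathcal C,S)\le\gamma(1+\epsilon)F_{opt}$. Now apply it to $S$, and write $x=F(P,S)/F_{opt}$. We get
$$(x-1)(1-\epsilon-\epsilon^{1/3})\le(\gamma-1)(1+\epsilon)+2\epsilon .$$
For $\epsilon\le1/64$, this gives $x-1\le(\gamma-1)(1+2\epsilon^{1/3})+3\epsilon$.

Each swap of Algorithm 2 lowers the cost on $\mathcal C$ by at least $\Phi/k\ge F_{opt}/k$, so there are at most $2\gamma k$ swaps. The output $S'$ is stable for $\mathcal C$. By Statement 2,
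$$(1-\epsilon)F(P,S')\le F(\mathcal C,S')\le\gamma(1+\epsilon)F_{opt}.\qquad∎$$

#### Proof of Corollary 5

Compute $A$ with any polynomial-time constant-factor algorithm, such as [16], and run Algorithm 1. Let $M$ be the matrix with rows $\sqrt{w_q}\,q$, $q\in\mathcal C$. The weighted $k$-means cost of a partition of $\mathcal C$ is $\|M-\Pi M\|_F^2$, where $\Pi$ is a rank-$k$ orthogonal projection that depends only on the partition and the weights.

Cohen, Elder, Musco, Musco and Persu [6] construct, in deterministic polynomial time, a matrix $M'$ of $O(k/\epsilon^2)$ rescaled columns of $M$ with the following property. For some offset $\chi\ge0$ and all rank-$k$ orthogonal projections $\Pi$, the quantity $\|M'-\Pi M'\|_F^2+\chi$ is within a factor $1\pm\epsilon$ of $\|M-\Pi M\|_F^2$.

So the centroids of an optimal partition for $M'$ are $\frac{1+\epsilon}{1-\epsilon}$-approximate for $\mathcal C$. Now apply Corollary 4. ∎

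## 5. A Lower Bound for Weak Coresets

**Theorem 8.** *There are absolute constants $\kappa_0,\epsilon_0>0$ with the following property. For all $1\le z\le2$, $k\ge2$ and $0<\epsilon\le\epsilon_0$, there is a multiset $P$ in dimension $O(\log(1/\epsilon))$ such that every weak $\epsilon$-coreset of $P$ has at least*
$$\frac{\kappa_0\,k}{\epsilon^2\log^4(1/\epsilon)}$$
*points.*

The subset and its positive weights are arbitrary. In particular, they may be chosen with full knowledge of the optimal solution.

**The building block.** Let $d$ be a large even integer, and let $\mathbb S$ be the sphere of radius $\sqrt d$ in $\mathbb R^d$. Let $Y$ be one coordinate of a uniform point of $\mathbb S$.

A block has a heavy *anchor* at the origin of $\mathbb R^{1+d}$ and a *cloud* of points $x=(\sqrt b,y)$ with $y\in\mathbb S$. The parameter $b>0$ is chosen below. Put $\Gamma=\|x\|^2=b+d$ and $K=\frac z2\Gamma^{z/2-1}$. For $g\le\Gamma$, define
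$$\psi(g)=\frac{2\Gamma}z\Big(1-\big(1-g_+/\Gamma\big)^{z/2}\Big),\qquad g_+=\max\{g,0\}.$$
For $k$-means, $K=1$ and $\psi(g)=g_+$. In general $\psi$ is nondecreasing, and the binomial series gives
$$g_+\le\psi(g)\le g_++g_+^2/\Gamma\le2g_+.\tag{11}$$
On $(0,\Gamma/2]$ we have $1\le\psi'\le2$, $\ 0\le\psi''\le2/\Gamma$, and $\psi'''=O(1)$.

Suppose that there is a center at the anchor. A second center $c=(s,v)$ lowers the cost of $x$ by $K\Psi_c(x)$, where
$$\Psi_c(x)=\frac{\big(\|x\|^z-\|x-c\|^z\big)_+}K\le\psi\big(b+2\langle v,y\rangle-\|v\|^2\big),\tag{12}$$
with equality when $s=\sqrt b$. We call $\Psi_c(x)$ the *gain*. The mean of the right side over $y\in\mathbb S$ is $G(\|v\|)$, where
$$G(t)=\mathbf E\,\psi(b+2tY-t^2).$$

The center $(\sqrt b,0)$ gains exactly $\psi(b)$ at every cloud point. The next lemma tunes $b$ so that a whole sphere of other centers is only slightly worse on average. The lemma after it shows that every small weighted subset overrates one of those centers. Both are proved in the Appendix.

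**Lemma 9.** *There are absolute constants $0<b_0<b_1$, $0<t_0<t_1$ and $\eta_0>0$ with the following property. For all large $d$ and $0<\eta<\eta_0$, there are $b\in[b_0,b_1]$ and $t_*\in[t_0,t_1]$ such that*
$$G(t)\le\psi(b)-t^2/2\ \ (0\le t\le t_0),\qquad G(t)\le G(t_*)=\psi(b)-\eta\ \ (t\ge t_0).$$

**Lemma 10.** *Let $b,t_*$ be as in Lemma 9, let $d$ be large and even, and let $d^3\le h\le e^{d/20}$. Let $\nu$ be a probability distribution on at most $h$ points of $\mathbb S$ whose pairwise inner products are at most $d/10$ in absolute value. Then some $v$ with $\|v\|=t_*$ satisfies*
$$\mathbf E_{y\sim\nu}\,\psi\big(b+2\langle v,y\rangle-\|v\|^2\big)\ge G(t_*)+\frac{\kappa_1}{d\sqrt h},$$
*where $\kappa_1>0$ is an absolute constant.*

### Proof of Theorem 8

**The instance.** Let $d=2\lceil1000\ln(1/\epsilon)\rceil$ and $\xi=4\epsilon d$. Take $b$ and $t_*$ from Lemma 9 with $\eta=31\xi$.

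Let $\mathcal Y$ consist of $\lceil\epsilon^{-3}\rceil$ independent uniform points of $\mathbb S$. For small $\epsilon$, the following two properties hold together with positive probability.

- **Distinct points of $\mathcal Y$ have inner product at most $d/10$ in absolute value.** Each pair fails with probability at most $2e^{-d/200}\le2\epsilon^{10}$.
- **For every $v$, the average over $\mathcal Y$ of the right side of (12) is at most $G(\|v\|)+\xi$.** As a function of $v$, that side is bounded by $2\Gamma$, is $2\sqrt\Gamma$-Lipschitz, and vanishes for $\|v\|\ge2\sqrt\Gamma$. By Hoeffding's inequality on a net, $O(d^3\xi^{-2}\log(d/\xi))$ points are enough.

Fix such a $\mathcal Y$, and let $B=\lfloor k/2\rfloor$. Place $k-B$ anchors at mutual distances at least $10\sqrt\Gamma$, each with a very large multiplicity. To $B$ of them attach a translate of the cloud $\{(\sqrt b,y):y\in\mathcal Y\}$. This is $P$.

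Placing centers at the anchors and at the translates of $(\sqrt b,0)$ shows that
$$F_{opt}\le B|\mathcal Y|\,d^{z/2}=B|\mathcal Y|\big(\Gamma^{z/2}-K\psi(b)\big).\tag{13}$$

Let $h=\lfloor(\kappa_1/(1200\,\epsilon d^2))^2\rfloor$. For small $\epsilon$ this lies in the range allowed by Lemma 10, and
$$\frac{\kappa_1}{d\sqrt h}\ge300\,\xi.\tag{14}$$
Suppose that $\mathcal C$ is a weak $\epsilon$-coreset with at most $hB/2$ points. We derive a contradiction, which proves the theorem.

Let $S$ be an optimal solution for $\mathcal C$. If its cost on $\mathcal C$ is zero, choose $S$ to consist of points of $P$. By assumption, $F(P,S)\le(1+\epsilon)F_{opt}$.

**The structure of $S$.** The bound (13) does not depend on the multiplicity of the anchors. By making that multiplicity large, we force $S$ to have a center as close to each anchor as we wish. Set aside a nearest center for each anchor, and call the remaining $B$ centers *free*. We may thus assume that every cloud point $x$ satisfies
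$$\Big|\,\mathrm{dist}(x,S)^z-\Gamma^{z/2}+K\max_{c\text{ free}}\Psi_c(x)\Big|\le K\xi,\tag{15}$$
where $\Psi_c(x)$ is computed in the coordinates of the block of $x$. This remains true if the free centers are moved.

Say that a free center *belongs* to a block if it is within $2\sqrt\Gamma$ of the anchor. It belongs to at most one block, and it has zero gain in all other blocks. Let $\bar\Psi_c$ be its average gain on the cloud of its block, and let $\bar\Psi_c=0$ if it belongs to none. Then $\bar\Psi_c\le\psi(b)+\xi$.

We have $\epsilon d^{z/2}/K\le2\epsilon\Gamma\le\xi$. So (13) and (15) give
$$\sum_{c\text{ free}}\bar\Psi_c\ \ge\ \frac1{|\mathcal Y|}\sum_{x}\max_{c\text{ free}}\Psi_c(x)\ \ge\ B\big(\psi(b)-2\xi\big),\tag{16}$$
where $x$ ranges over all cloud points.

Call a free center *good* if $\bar\Psi_c\ge\psi(b)-29\xi$. The nonnegative numbers $\psi(b)+\xi-\bar\Psi_c$ sum to at most $3B\xi$. Hence at most $0.1B$ free centers are not good.

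A good center $c=(s,v)$ has $G(\|v\|)\ge\psi(b)-30\xi$. By Lemma 9,
$$\|v\|^2\le60\xi.\tag{17}$$
No point of $P$ is a good center, since an anchor gains nothing and a cloud point has $\|v\|^2=d$. Therefore $F(\mathcal C,S)>0$.

By (17), $\|v\|\sqrt d\to0$ as $\epsilon\to0$. So a good center gains at most $1.01\psi(b)$ at every point. Suppose that $B'$ blocks contain a good center. Then the middle term of (16) is at most $1.01\psi(b)(B'+0.1B)$, which gives $B'\ge0.88B$.

There are only $B$ free centers, so at least $0.76B$ blocks contain a good center and no other free center. Fewer than $B/2$ clouds contain more than $h$ points of $\mathcal C$. We can therefore fix a block whose only free center $c=(s,v)$ is good and whose cloud contains at most $h$ points of $\mathcal C$.

**Improving $S$ on the coreset.** Moving $c$ does not increase the cost of any point outside this cloud. If the cloud contained no point of $\mathcal C$, we could move $c$ onto a point of $\mathcal C$ with positive cost, contradicting the optimality of $S$.

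So let $\nu$ be the normalized weights of $\mathcal C$ on this cloud, and let
$$W(v')=\mathbf E_{y\sim\nu}\,\psi\big(b+2\langle v',y\rangle-\|v'\|^2\big).$$
Moving $c$ to $(\sqrt b,v')$ cannot lower $F(\mathcal C,S)$. By (12) and (15),
$$W(v')\le W(v)+2\xi\qquad\text{for all }v'.\tag{18}$$

For $0\le t\le2$, all arguments of $\psi$ in $W(tv)$ lie in $(0,\Gamma/2)$. There $\psi''\ge0$ and $\psi'\le2$, so the second derivative of $t\mapsto W(tv)$ is at least $-4\|v\|^2$. With (17) and (18), this gives
$$2W(v)\le W(0)+W(2v)+4\|v\|^2\le\psi(b)+W(v)+242\xi .$$
Thus $W(v)\le\psi(b)+242\xi$, and by (18), $W(v')\le\psi(b)+244\xi$ for all $v'$.

On the other hand, Lemma 10 and (14) give a $v'$ with
$$W(v')\ge\psi(b)-31\xi+300\xi=\psi(b)+269\xi .$$
This is a contradiction. ∎

## 6. Future Directions

**Logarithmic factors.** Our bounds differ by a factor $O(\log(k/\epsilon)\log^6(1/\epsilon))$. We do not know whether weak coresets of size $O(k/\epsilon^2)$ always exist, or whether our size can be achieved by an efficient deterministic algorithm.

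**Higher powers.** Lemma 6 uses $z\le2$ to bound the variance of a solution by its cost. The optimal size for $z>2$ is not determined here.

**Column selection.** Our results concern rows. They do not settle the question, left open in [4], of the best spectral-norm approximation factor achievable with exactly $k$ columns.

## Appendix. Technical Proofs

We use the following standard facts about $Y$. It has $\mathbf EY=0$, $\mathbf EY^2=1$ and $\mathbf EY^4\le3$. Its density $\pi(x)$ is proportional to $(1-x^2/d)^{(d-3)/2}$ on $[-\sqrt d,\sqrt d]$. As $d\to\infty$, $\pi$ converges to the standard Gaussian density, uniformly on compact sets. Differentiating shows that, for large $d$, $\pi$ and its first three derivatives are $O\big((1+|x|)^3e^{-x^2/4}\big)$.

### A.1 Proof of Lemma 9

Set $b_0=1/10$. The constants $t_0,b_1,t_1$ are chosen below, and $d$ is taken large in terms of them.

**Small $t$.** For $b_0\le b\le b_1$ and $u\le d$,
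$$\psi(b+u)\le\psi(b)+\psi'(b)u+u^2/\Gamma+6u^4/b^3 .$$
For $|u|\le b$ this is Taylor's theorem. For $|u|>b$ it follows from (11), since then $\psi(b+u)-\psi'(b)u\le6|u|$.

Put $u=2tY-t^2$ and take expectations. For $t\le3$,
$$G(t)-\psi(b)\le-t^2+13t^2/d+O(t^4/b^3).$$
Choose $t_0\le1$ so that the right side is at most $-t^2/2$ whenever $t\le t_0$ and $b\ge b_0$. Choose $b_1\ge5$ so that the same holds for all $t\le3$ when $b=b_1$.

**Large $t$.** We have $b+2tY-t^2\le b-t^2/2+2Y^2$. This has two consequences.

First, let $b=b_1$ and $t\ge3$. Then (11) gives $G(t)\le b-2.5+O(1/d)\le\psi(b)-2$.

Second, since $\mathbf EY^4\le3$, there is a $t_1\ge3$ such that $G(t)\le b_0/2\le\psi(b)-b_0/2$ for all $t\ge t_1$ and $b\in[b_0,b_1]$.

**Choosing $b$.** The function $H(b)=\max_{t_0\le t\le t_1}G(t)-\psi(b)$ is continuous in $b$. We have shown that $H(b_1)\le-t_0^2/2$.

For $b=b_0$ we have $\psi(b_0)\le0.2$ and $G(1)\ge\mathbf E(2Y-1)_+$. The last expectation tends to $0.395\ldots$ as $d\to\infty$. So $H(b_0)>0$.

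Let $\eta_0=\min\{t_0^2,b_0\}/2$. For $0<\eta<\eta_0$, some $b\in[b_0,b_1]$ has $H(b)=-\eta$. Let $t_*$ attain the maximum. ∎

### A.2 Proof of Lemma 10

Let $y_1,y_2,\dots$ be the support of $\nu$, and let $\theta$ be a uniform unit vector in $\mathbb R^d$. Define
$$f(x)=\psi(b+2t_*x-t_*^2),\qquad\tau=\frac{t_*^2-b}{2t_*},\qquad\omega=5\sqrt d .$$
Then $\tau=O(1)$, and $f$ vanishes for $x\le\tau$. On $(\tau,\sqrt d]$, the function $f$ is smooth and its first three derivatives are $O(1)$. Its right derivative at $\tau$ is $2t_*$. Put
$$f_i=f(\langle\theta,y_i\rangle)-G(t_*),\qquad\chi_i=-\cos\big(\omega(\langle\theta,y_i\rangle-\tau)\big).$$
Each $\langle\theta,y_i\rangle$ is distributed as $Y$. So $\mathbf Ef_i=0$, $\ \mathbf E|f_i|=O(1)$, and $|f_i|=O(\sqrt d)$. We must find a $\theta$ for which $\sum_i\nu_if_i\ge\kappa_1/(d\sqrt h)$.

**Step 1: high frequencies decorrelate.** Let $e$ be a unit vector, and let $v$ be at distance at least $\sqrt d/2$ from the line spanned by $e$. We claim that every bounded function $\phi$ satisfies
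$$\big|\mathbf E\,\phi(\langle\theta,e\rangle)\,e^{\mathrm i\omega\langle\theta,v\rangle}\big|\le3e^{-d/8}\sup|\phi|.\tag{19}$$

The event $|\langle\theta,e\rangle|>1/2$ has probability at most $2e^{-d/8}$. Condition on any other value of $\langle\theta,e\rangle$. The component of $\theta$ orthogonal to $e$ is then uniform on a sphere of radius at least $\sqrt3/2$. So the conditional mean of the exponential has modulus
$$\frac{\big|\int_{-1}^1(1-x^2)^qe^{\mathrm iux}\,dx\big|}{\int_{-1}^1(1-x^2)^q\,dx},\qquad q=\frac{d-4}2,$$
for some $u\ge\omega\sqrt{3d}/4\ge4q$.

By Rodrigues' formula, the $q$-th derivative of $(1-x^2)^q$ is $\pm2^qq!$ times a Legendre polynomial, which is bounded by $1$ on $[-1,1]$. Integrating by parts $q$ times bounds the numerator by $2(2q/u)^q\le2\cdot2^{-q}$. The denominator is at least $2/(q+1)$. For large $d$ the ratio is at most $e^{-d/8}$, which proves (19).

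**Step 2: the off-diagonal terms.** Any set of at most three of the $y_i$ has a Gram matrix with smallest eigenvalue at least $0.8d$. So (19) applies with $e=y_i/\sqrt d$ to $v=y_j$ and $v=2y_j$ for $j\ne i$, and to $v=y_j\pm y_l$ for $j\ne l$.

Expand products of cosines into sums, and use $\mathbf Ef_i=0$ for the constant term in $\chi_j^2$. With $\zeta=\sqrt d\,e^{-d/8}$, we obtain
$$\mathbf Ef_i\chi_j=O(\zeta)\quad(j\ne i),\qquad\mathbf Ef_i\chi_j\chi_l=O(\zeta)\quad(\text{unless }j=l=i).$$
Taking $\phi=1$ and $e\perp v$ in (19) also gives $\mathbf E\chi_j=O(\zeta)$, and $\mathbf E\chi_j\chi_l=O(\zeta)$ for $j\ne l$. Finally, $\mathbf Ef_i\chi_i^2=O(1)$.

**Step 3: the diagonal term.** Let $g=f\pi$ on $[\tau,\sqrt d]$. Then $g(\tau)=0$, $\ g'(\tau)=2t_*\pi(\tau)=\Omega(1)$, and $\int|g'''|=O(1)$. The functions $g,g',g''$ vanish at $\sqrt d$. Three integrations by parts give
$$-\int_\tau^{\sqrt d}g(x)\cos(\omega(x-\tau))\,dx=\frac{g'(\tau)}{\omega^2}-\frac1{\omega^3}\int_\tau^{\sqrt d}g'''(x)\sin(\omega(x-\tau))\,dx .$$
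The left side differs from $\mathbf Ef_i\chi_i$ by $O(\zeta)$. Hence, for large $d$, $\ \mathbf Ef_i\chi_i\ge\kappa_2/d$ for an absolute constant $\kappa_2>0$.

**Step 4: a nonnegative test function.** Let $Z=\big(1+h^{-1/2}\sum_j\chi_j\big)^2\ge0$. By Steps 2 and 3,
$$\mathbf EZ\le2+O(h\zeta),\qquad\mathbf E\Big[Z\sum_i\nu_if_i\Big]\ge\frac{2\kappa_2}{d\sqrt h}-O\Big(\frac1h+h\zeta\Big).$$
Since $d^3\le h\le e^{d/20}$, for large $d$ the first quantity is at most $3$ and the second is at least $\kappa_2/(d\sqrt h)$. Therefore some $\theta$ has $\sum_i\nu_if_i\ge\kappa_2/(3d\sqrt h)$. Take $v=t_*\theta$ and $\kappa_1=\kappa_2/3$. ∎
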